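\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\renewcommand{\O}{\mathscr{O}}
\renewcommand{\H}{{\rm H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\et}{{\rm\acute{e}t}}
\newcommand{\colim}{\varinjlim}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
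\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cd}{cd}
\newcommand{\spcite}[1]{\cite[Tag #1]{stacks}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Henselian GAGA along an arbitrary closed subscheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed subscheme $Y$ of a scheme $X$ has a Henselian neighborhood $X^h$ and a formal neighborhood $\wh X$. Devadas proved that in characteristic $p$ the spaces $X$ and $X^h$ have the same quasi-coherent cohomology, provided that $X$ is proper over a Henselian pair $(A,I)$ and $Y$ is cut out by $I$.

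We remove both of these geometric hypotheses. Over an $F$-finite base, we show that Henselian and formal cohomology agree in any initial range of degrees in which formal cohomology is finitely generated. For a projective subscheme of a quasi-projective scheme over a field, this condition is also necessary. We then give a formula, valid in every characteristic, for the exact range of degrees in which $X$ and $X^h$ have the same cohomology. On excellent schemes of characteristic $p$ this range contains the range of formal GAGA, which yields a Henselian Lefschetz theorem. A rational surface shows that it can be strictly larger.\\
\textbf{Keywords:} Henselian schemes, formal schemes, cohomology comparison, Cartier modules\\
\textbf{MSC:} 14A20, 14B20, 13J15, 13A35
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a Noetherian separated scheme and $Y\subseteq X$ a closed subscheme. The Henselization $X^h$ of $X$ along $Y$ lies between $X$ and the formal completion $\wh X$. A coherent sheaf $\F$ on $X$ therefore has two comparison maps
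\begin{equation}\label{eq:maps}
\H^*(X,\F)\longrightarrow \H^*(X^h,\F^h)\longrightarrow \H^*(\wh X,\wh\F).
\end{equation}
Devadas \cite[Theorem 3.6.1]{Dev25} proved that the first map is bijective when $X$ is proper over a Henselian pair $(A,I)$ of characteristic $p>0$ and $Y$ is cut out by $I$. That theorem allows quasi-coherent sheaves and non-Noetherian $A$.

We study both maps when $X$ need not be proper and $Y$ need not come from the base. For instance, $Y$ may be an ample divisor or any subvariety of projective space. In such cases comparison holds only in a range of degrees. We call a map of graded groups an {\bf $r$-isomorphism} if it is bijective in degrees less than $r$ and injective in degree $r$. Cohomology on $X^h$ is taken in the h-\'etale topology; in characteristic $p$ it equals Zariski cohomology.

\subsection{Results}\label{sub:results}

Our main theorem replaces properness by one of its consequences, the finiteness of formal cohomology. A ring of characteristic $p$ is {\bf $F$-finite} if its Frobenius endomorphism is finite.

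\begin{restatable*}[Henselian--formal comparison]{theorem}{thmmain}\label{thm:main}
Let $(A,I)$ be a Noetherian Henselian pair of characteristic $p>0$, with completion $\wh A$. Let $X$ be a separated $A$-scheme of finite type and $Y\subseteq X$ any closed subscheme lying over $V(I)$. Assume one of the following:
\begin{enumerate}[(i)]
\item $A$ is $F$-finite;
\item $A$ is an excellent local ring with maximal ideal $I$, and $Y$ is proper over $A$.
\end{enumerate}
Let $\F$ be coherent on $X$. Suppose that $\Ext^j_{\wh X}(\wh\G,\wh\F)$ is a finite $\wh A$-module for all $j<r$ and all coherent $\G$ on $X$. Then
$$\H^*(X^h,\F^h)\otimes_A\wh A\longrightarrow\H^*(\wh X,\wh\F)$$
is an $r$-isomorphism. In particular, $\H^j(X^h,\F^h)$ is a finite $A$-module for $j<r$.
\end{restatable*}

If $X$ has an ample line bundle $\O(1)$, the hypothesis says only that $\H^j(\wh X,\wh\F(m))$ is finite over $\wh A$ for $j<r$ and $m\gg0$. The theorem of Devadas follows from Theorem~\ref{thm:main} (Remark~\ref{rmk:recover}). Over a field, the finiteness hypothesis is exactly what is needed.

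\begin{restatable*}{corollary}{corfield}\label{cor:field}
Let $X$ be quasi-projective over a field $k$ of characteristic $p>0$, let $Y\subseteq X$ be closed and proper over $k$, and let $\F$ be coherent. The following are equivalent:
\begin{enumerate}[(a)]
\item $\H^j(\wh X,\wh\F(m))$ is finite-dimensional for all $j<r$ and all $m$;
\item $\H^*(X^h,\F^h(m))\to\H^*(\wh X,\wh\F(m))$ is an $r$-isomorphism for all $m$;
\item these maps are surjective in degrees less than $r$ for all $m$.
\end{enumerate}
\end{restatable*}

For example, these conditions hold with $r=n$ for line bundles on $\P^N_k$ and any Cohen--Macaulay subscheme $Y$ of pure dimension $n$ (Corollary~\ref{cor:cm}).

We next determine the range in which the first map of (\ref{eq:maps}) is bijective. For $x\in X$, let $Z_x$ be the closure of $x$ with its reduced structure. Let $Z_x^+$ be the normalization of $Z_x$ in an algebraic closure of $k(x)$, and let $Y_x^+\subseteq Z_x^+$ be the preimage of $Y$. With $\Lambda_x$ the prime field of $k(x)$, put
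$$c(x)=\inf\{\,j\ge-1:\ \widetilde{\H}^j_\et(Y_x^+,\Lambda_x)\ne0\,\}.$$
The cohomology is reduced, so $c(x)=-1$ when $Y_x^+$ is empty and $c(x)=0$ when it is disconnected. The infimum of the empty set is $\infty$.

\begin{restatable*}[Exact range of comparison]{theorem}{thmrange}\label{thm:range}
Let $X$ be a Noetherian separated scheme of any characteristic, $Y\subseteq X$ a closed subscheme, and $\F$ a quasi-coherent sheaf. Put
$$\rho(\F)=\inf_{x\in X}\bigl(\depth_x\F+c(x)\bigr).$$
Then $\H^*(X,\F)\to\H^*(X^h,\F^h)$ is a $\rho(\F)$-isomorphism. If $\O(1)$ is ample on $X$ and $\rho(\F)<\infty$, then for infinitely many $m>0$ the map for $\F(m)$ is not a $(\rho(\F)+1)$-isomorphism.
\end{restatable*}

In characteristic $p$, formal geometry bounds $\rho(\F)$ from below. No $F$-finiteness is needed here.

\begin{restatable*}[Formal GAGA implies Henselian GAGA]{theorem}{thmtransfer}\label{thm:transfer}
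Let $(A,I)$ be a Noetherian Henselian pair of characteristic $p>0$, let $X$ be an excellent Noetherian separated $A$-scheme, and let $Y\subseteq X$ be a closed subscheme lying over $V(I)$. Assume that $X$ is proper over $A$ or that $A=\wh A$. Let $\F$ be coherent, and suppose that
$$\Ext^*_X(\G,\F)\otimes_A\wh A\longrightarrow\Ext^*_{\wh X}(\wh\G,\wh\F)$$
is an $r$-isomorphism for all coherent $\G$. (If $\O(1)$ is ample, it suffices to take $\G=\O(-m)$ with $m\gg0$.) Then $\rho(\F)\ge r$, so $\H^*(X,\F)\to\H^*(X^h,\F^h)$ is an $r$-isomorphism.
\end{restatable*}

The choice $(A,I)=(\Fp,0)$ imposes no condition on $Y$. Write $\cd$ for cohomological dimension with respect to coherent sheaves.

\begin{restatable*}[Henselian Lefschetz theorem]{corollary}{corlef}\label{cor:lef}
Let $X$ be proper over a field of characteristic $p>0$, let $Y\subseteq X$ be closed with complement $U$, and let $\F$ be coherent. Put
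$$\delta=\inf_{x\in U}\bigl(\depth_x\F+\dim Z_x-\cd(U\cap Z_x)\bigr).$$
Then $\H^*(X,\F)\to\H^*(X^h,\F^h)$ is a $(\delta-1)$-isomorphism. If $U$ is affine, then $\rho(\F)=\delta-1$.
\end{restatable*}

Thus a vector bundle on a smooth projective $n$-fold keeps its cohomology in degrees below $n-q$ after Henselization along any intersection of $q$ ample divisors.

One might expect formal and Henselian GAGA always to hold in the same range. Example~\ref{ex:nine} disproves this. It also shows that without the finiteness hypothesis of Theorem~\ref{thm:main}, the second map of (\ref{eq:maps}) need not even be injective. We do not know whether Theorem~\ref{thm:main} holds without (i) or (ii), or whether Theorem~\ref{thm:transfer} holds without excellence.

\subsection{Motivation and history}\label{sub:history}

Before \cite{Dev25}, Kato \cite{Kat17} obtained a comparison in degree $0$ over Henselian valuation rings. De Jong \cite{dJ19} showed that $\H^1$ of the structure sheaf is nonzero on the Henselian projective line over a complete discrete valuation ring of characteristic $0$. So Theorems~\ref{thm:main} and~\ref{thm:transfer} are false without the hypothesis on the characteristic. Gongyo, Kato and Uchiba \cite{GKU26} have since shown that such non-vanishing is typical of affine Henselian schemes in characteristic $0$.

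When $X$ is proper and $Y$ is cut out by $I$, the comparison in characteristic $p$ can also be derived from proper base change and Gabber's affine analogue of it \cite{Gab94}, since quasi-coherent sheaves are then torsion. That argument does not apply to other $Y$, and it says nothing about $\wh X$.

In degree $0$, Theorem~\ref{thm:main} asserts that formal sections are algebraic. Results of that kind, in terms of fields of formal-rational functions, go back to Hartshorne \cite{Har68} and Hironaka--Matsumura \cite{HM68}. Our proof is modelled instead on Christol's theorem \cite{Chr79}, by which a power series over a finite field is algebraic exactly when its orbit under the Cartier operators is finite. Wang and Duan \cite{WD26} recently extended that theorem, using Henselizations, to completions of affine varieties along finite subschemes. We carry Christol's mechanism over to higher cohomology by means of the Cartier modules of Blickle and B\"ockle \cite{BB11}. The degree estimates in Lemmas~\ref{lem:hensind} and~\ref{lem:generator} are variants of those of Christol and Anderson \cite{And00}.

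Absolute integral closures were used to study Henselian cohomology by de Jong \cite{dJ18}. Their \'etale acyclicity is used in \cite[Proposition 3.10]{Bha20} and \cite{BBLSZ}. The Artin vanishing theorem for perverse $\Fp$-sheaves in \cite{BBLSZ} is a constructible counterpart of Corollary~\ref{cor:lef} for affine $U$. Lemma~\ref{lem:depth} is a global relative of the depth formulas of Foxby and Iyengar \cite{FI03}.

\subsection{Dependence on previous work}\label{sub:dependence}

From \cite{Dev22} we use the description of the h-\'etale site and de Jong's vanishing theorem on affine Henselian schemes in characteristic $p$. We do not use the comparison theorem of \cite{Dev25}. Section~\ref{sec:formal} uses Grothendieck duality \cite{Har66}. Section~\ref{sec:alg} uses the Cohen--Macaulay property of absolute integral closures \cite{HH92}. The Appendix applies Popescu's theorem in a way suggested by \cite[Section 4.2]{Dev25}.

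\section{Background and previous work}\label{sec:background}

Throughout, $X$ is Noetherian and separated, and $i:Y\to X$ is a closed immersion with ideal $\J$ and complement $U$. For $\F$ quasi-coherent, $\depth_x\F$ is the least $a$ with $\Ext^a_{\O_{X,x}}(k(x),\F_x)\ne0$, or $\infty$ if there is none. The {\bf fiber} of a map of complexes is its cone shifted by $[-1]$. A map induces an $r$-isomorphism exactly when its fiber lies in $D^{\ge r+1}$.

We use the structure of injective quasi-coherent sheaves \cite[II.7]{Har66}. They are injective as $\O_X$-modules, and their injectivity is a local property. In particular, the tensor product of an injective and a flat quasi-coherent sheaf is injective.

By \cite[Section 5.3]{Dev22}, h-\'etale cohomology is given by
$$\H^*(X^h,\F^h)=\H^*(Y_\et,i^{-1}\F_\et).$$
In characteristic $p$ it agrees with Zariski cohomology, and it vanishes in positive degrees when $X$ is affine \cite[Theorem 3.2.6, Lemma 5.3.8, Theorem 5.3.9]{Dev22}.

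\begin{definition}\label{def:cech}
Fix a finite affine open cover of $X$. For each intersection $\spec R_\sigma$ of its members, let $R_\sigma^h$ and $\wh R_\sigma$ be the Henselization and the completion of $R_\sigma$ along $\J$. Regard these three rings as quasi-coherent sheaves on $\spec R_\sigma$ and push them forward to $X$. They form alternating \v{C}ech complexes of quasi-coherent sheaves
$$\sC\longrightarrow\sC^h\longrightarrow\wh\sC .$$
Put $\sQ=\wh\sC/\sC^h$. For a complex $K$ of quasi-coherent sheaves, write $C(K)$, $C^h(K)$ and $\wh C(K)$ for the complexes of global sections of $K\otimes\sC$, $K\otimes\sC^h$ and $K\otimes\wh\sC$.
\end{definition}

The ring $R^h_\sigma$ is Noetherian and $R_\sigma^h\to\wh R_\sigma$ is faithfully flat \spcite{0AGV}. So $\sC^h\to\wh\sC$ is injective, and all four complexes are bounded with flat terms.

The complex $C(\F)$ computes $\H^*(X,\F)$. In characteristic $p$, the complex $C^h(\F)$ computes $\H^*(X^h,\F^h)$, by the affine vanishing above. If $K$ is bounded below with coherent cohomology, then $\wh C(K)$ computes the cohomology of the pullback of $K$ to $\wh X$. As $\wh X\to X$ is flat, coherent sheaves $\F$ and $\G$ satisfy
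\begin{equation}\label{eq:ext}
\Ext^*_{\wh X}(\wh\G,\wh\F)=\H^*\bigl(\wh C(R\sHom(\G,\F))\bigr).
\end{equation}

We will repeatedly use Deligne's formula \cite[Appendix, Proposition 4]{Har66}.

\begin{lemma}[Deligne]\label{lem:deligne}
Let $V\subseteq X$ be open, with complement defined by the ideal $\mf a$. For $\G$ coherent and $E$ quasi-coherent,
$$\colim_n\Hom_X(\mf a^n\G,E)=\Hom_V(\G|_V,E|_V).$$
Consequently, for $x\in X$ we have $\colim\Hom_X(\G',E)=\Hom(\G_x,E_x)$, where $\G'$ runs over the coherent subsheaves of $\G$ with $\G'_x=\G_x$.
\end{lemma}

Taking an injective resolution shows that both formulas remain true in the derived category, for $E$ a bounded below complex of quasi-coherent sheaves.

The following standard consequence of Hensel's lemma is our link between Henselization and completion.

\begin{lemma}\label{lem:rigid}
Let $(R,J)$ be a Noetherian Henselian pair of characteristic $p$. Let $E$ be a finite $R$-module with an additive map $\varphi:E\to E$ satisfying $\varphi(av)=a^p\varphi(v)$. Extend $\varphi$ to $\wh E=E\otimes_R\wh R$ by $v\otimes b\mapsto\varphi(v)\otimes b^p$. Then $1-\varphi$ is bijective on $E\otimes_R(\wh R/R)$.
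\end{lemma}

\begin{proof}
We have $E\otimes(\wh R/R)=\wh E/E=J\wh E/JE$. On $J\wh E$ the series $\sum\varphi^n$ converges and inverts $1-\varphi$. So it remains to show that $1-\varphi$ is surjective on $JE$.

Choose generators $v_l$ of $E$ and write $\varphi(v_l)=\sum_ka_{kl}v_k$. Given elements $b_k\in J$, the equations
$$t_k-\sum_la_{kl}t_l^p=b_k$$
define an \'etale $R$-algebra. They have the solution $0$ modulo $J$, hence a solution with all $t_k\in J$. Then $(1-\varphi)(\sum t_kv_k)=\sum b_kv_k$.
\end{proof}

\section{Comparison with formal cohomology}\label{sec:formal}

\subsection{Overview}\label{sub:overview}

The core of Theorem~\ref{thm:main} is the following statement, in which $A$ is not completed.

\begin{proposition}\label{prop:core}
Let $A$ be an $F$-finite Noetherian ring, $X$ a separated $A$-scheme of finite type, $Y\subseteq X$ closed, and $\F$ coherent. Suppose that $\Ext^j_{\wh X}(\wh\G,\wh\F)$ is finite over $A$ for all $j<r$ and all coherent $\G$. Then $\H^*(X^h,\F^h)\to\H^*(\wh X,\wh\F)$ is an $r$-isomorphism.
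\end{proposition}

Its proof has four steps.
\begin{enumerate}[(I)]
\item We tensor $\sC^h$, $\wh\sC$ and $\sQ$ with a dualizing complex, so that Cartier operators act on them. In the Henselian case the cohomology sheaves are unions of coherent Cartier modules (Lemma~\ref{lem:hensind}).
\item We show that coherent Cartier modules have no nonzero maps to the complex obtained from $\sQ$ (Lemma~\ref{lem:nomaps}).
\item We show that the finiteness hypothesis makes the formal cohomology sheaves, in low degrees, unions of coherent Cartier modules as well (Section~\ref{sub:finite}).
\item By (I) and (III), a first nonzero cohomology sheaf of the quotient complex in that range would contain a nonzero coherent Cartier module. This contradicts (II).
\end{enumerate}
In Sections~\ref{sub:cartier} and~\ref{sub:finite}, the objects $A$, $X$ and $Y$ are as in Proposition~\ref{prop:core}.

\subsection{Cartier modules}\label{sub:cartier}

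Let $\Phi$ be the absolute Frobenius of $X$, a finite morphism.

\begin{definition}
A {\bf Cartier module} is a quasi-coherent sheaf $M$ with an $\O_X$-linear map $\kappa:\Phi_*M\to M$. It is {\bf ind-coherent} if it is the union of its coherent Cartier submodules.
\end{definition}

A coherent subsheaf $N$ generates the Cartier submodule $\sum_e\kappa^e(\Phi^e_*N)$. So ind-coherence is local on $X$. It clearly passes to submodules, quotients and filtered colimits.

It also passes to extensions. Suppose that $M'$ and $M/M'$ are ind-coherent. Any coherent subsheaf of $M$ lies in a coherent $N$ whose image in $M/M'$ is a Cartier submodule. Then $\kappa(\Phi_*N)\subseteq N+N'$ for some coherent Cartier submodule $N'\subseteq M'$, and $N+N'$ is a coherent Cartier submodule of $M$.

By Gabber's construction \cite[Remark 13.6]{Gab04}, $A$ is a quotient of a regular Noetherian ring $S$ with a finite $p$-basis. The ring $S$ has finite dimension \cite{Kun76}. The $p$-basis shows that $\Hom_S(\Phi_*S,S)$ is free of rank one over $\Phi_*S$, that is, $\Phi^!S\simeq S$. Let $f:X\to\spec S$ be the structure map. Then the dualizing complex $\omega=f^!S$ satisfies $\Phi^!\omega\simeq\omega$.

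Represent $\omega$ by a bounded complex of injective quasi-coherent sheaves. The trace of $\Phi$ is then represented by a chain map $\kappa:\Phi_*\omega\to\omega$. By duality for $\Phi$, on each affine open $\spec R$ and for each finite $R$-module $N$ we have isomorphisms of $R$-modules
\begin{equation}\label{eq:tau}
\tau:\Phi_*\Ext^a_R(N,\omega)\longrightarrow\Ext^a_R(\Phi_*N,\omega),\qquad v\mapsto\kappa\circ\Phi_*v.
\end{equation}
Put $D=R\sHom(-,\omega)$. For a closed set $Z$, let $\omega_Z\subseteq\omega$ be the subcomplex of sections supported on $Z$.

Let $\sP$ be one of $\sC^h$, $\wh\sC$, $\sQ$. The $p$-th power maps of the rings $R_\sigma^h$ and $\wh R_\sigma$ induce an endomorphism $\varphi$ of $\sP$. Its linearization $\Phi^*\sP\to\sP$ is an isomorphism. For $\sC^h$ this holds because $R^h_\sigma$ is a filtered colimit of \'etale algebras. For $\wh\sC$ it holds because completion commutes with the finite map $\Phi$. The case of $\sQ$ follows.

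By the projection formula, for each Cartier module $M$ the complex $M\otimes\sP$ is a complex of Cartier modules, with structure determined by
$$\kappa(m\otimes\varphi(q))=\kappa(m)\otimes q.$$
In particular $\omega\otimes\sP$ and $\omega_Z\otimes\sP$ are bounded complexes of Cartier modules. Their terms are injective $\O_X$-modules. Since $\sP$ is flat, the second is the part of the first supported on $Z$, and
\begin{equation}\label{eq:dual}
R\Hom(K,\omega\otimes\sP)=\Gamma(X,DK\otimes\sP)\qquad\text{for }K\in D^-_{\rm coh}(X).
\end{equation}

\begin{lemma}\label{lem:hensind}
For every closed $Z$, the cohomology sheaves of $\omega_Z\otimes\sC^h$ are ind-coherent.
\end{lemma}

\begin{proof}
The sections of $\omega$ killed by a given power of the ideal of $Z$ form a Cartier subcomplex with coherent cohomology. These subcomplexes exhaust $\omega_Z$. Each term of $\sC^h$ is a finite sum of filtered colimits of \'etale $\O_X$-algebras. By flatness and the closure properties above, it suffices to treat $M\otimes B$, where $M$ is a coherent Cartier module and $B$ is an \'etale algebra. We may assume $X=\spec R$.

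Write $B=R[b_1,\dots,b_n]$. As $B$ is \'etale, we also have $B=R[b_1^p,\dots,b_n^p]$. Choose $d$ so that each monomial in the $b_k$ with all exponents less than $p$ is a polynomial of degree at most $d$ in the $b_k^p$. Let $B_\ell$ be the $R$-span of the monomials of degree at most $\ell$.

For $\ell\ge2d$ we have $\ell/p+d\le\ell$. So every element of $B_\ell$ is a sum of terms $ab^p$ with $a\in R$ and $b\in B_\ell$. Since $\kappa(m\otimes ab^p)=\kappa(am)\otimes b$, the image of $M\otimes B_\ell$ is a coherent Cartier submodule. These images exhaust $M\otimes B$.
\end{proof}

\begin{lemma}\label{lem:nomaps}
For every coherent Cartier module $(N,\kappa_N)$, the map
$$\Psi:\Ext^*(N,\omega\otimes\sQ)\longrightarrow\Ext^*(\Phi_*N,\omega\otimes\sQ),\qquad u\mapsto\kappa\circ\Phi_*u-u\circ\kappa_N,$$
is bijective.
\end{lemma}

\begin{proof}
The formula defines a map of $\Hom$ complexes that respects the filtration by the terms of $\sQ$. So we may replace $X$ by $\spec R$ with $R=R_\sigma$, and $\sQ$ by the flat module $Q=\wh R/R^h$. Put $E=\Ext^a_R(N,\omega)$ and $E'=\Ext^a_R(\Phi_*N,\omega)$. In degree $a$, the map $\Psi$ then goes from $E\otimes Q$ to $E'\otimes Q$.

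By (\ref{eq:tau}) and the isomorphism $\Phi^*Q\simeq Q$, there is a bijection
$$\beta:E'\otimes Q\longrightarrow E\otimes Q,\qquad\tau(v)\otimes q\mapsto v\otimes\varphi(q).$$
By the definition of $\kappa$ on $\omega\otimes Q$, its inverse is $u\mapsto\kappa\circ\Phi_*u$. Set $\varphi_E(v)=\tau^{-1}(v\circ\kappa_N)$, so that $\varphi_E(bv)=b^p\varphi_E(v)$ for $b\in R$. Then
$$\beta\Psi(v\otimes q)=v\otimes q-\varphi_E(v)\otimes\varphi(q).$$
This map is bijective by Lemma~\ref{lem:rigid}, applied to the finite $R^h$-module $E\otimes_RR^h$.
\end{proof}

\subsection{Finiteness and ind-coherence}\label{sub:finite}

Say that $\G$ {\bf generates} $\G'$ if $\G'$ is a quotient of a finite direct sum of copies of $\G$. On a projective scheme, $\O(-m)$ generates $\Phi_*\O(-m)$ for large $m$. The next lemma provides a substitute on any $X$.

\begin{lemma}\label{lem:generator}
For every coherent $\G_0$ there is a coherent $\G$, supported in $\Supp\G_0$, that generates both $\G_0$ and $\Phi_*\G$.
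\end{lemma}

\begin{proof}
Replace $X$ by the closed subscheme defined by the annihilator of $\G_0$. Cover $X$ by finitely many affine opens $V_k$, with complements defined by ideals $\mf a_k$. Put $E_m=\bigoplus_k\mf a_k^m$. By Lemma~\ref{lem:deligne}, $E_m$ generates $\G_0$ for $m\gg0$.

For each pair $k,l$, choose finitely many generators $g$ of $\mf a_l(V_k)$. By Lemma~\ref{lem:deligne} there is an integer $c\ge1$ such that each $g$ extends to a map $\mf a_k^c\to\mf a_l$. Fix $q=p^e>c$. For each $k$, choose finitely many generators $b$ of the module $(\Phi^e_*\O_X)(V_k)$. Choose $c'$ so that each $b$, viewed as a function on $V_k$, extends to a map $\mf a_k^{c'}\to\O_X$.

A linear map $\mf a_k^c\to\mf a_l$ carries $\mf b\mf a_k^c$ into $\mf b\mf a_l$ for every ideal $\mf b$. So these extensions can be composed, and each product $bg_1\cdots g_m$ extends to a map $\mf a_k^{cm+c'}\to\mf a_l^m$. For $m\ge c'$ we have $qm\ge cm+c'$. Precomposing with the $q$-th power map then gives a linear map
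$$\mf a_k^m\longrightarrow\Phi^e_*(\mf a_l^m),$$
which on $V_k$ sends $1$ to $bg_1\cdots g_m$. These products generate $\Phi^e_*(\mf a_l^m)$ on $V_k$. Hence $E_m$ generates $\Phi^e_*E_m$. Take $\G=\bigoplus_{0\le n<e}\Phi^n_*E_m$ with $m$ large.
\end{proof}

Put $W=\omega\otimes\wh\sC$.

\begin{lemma}\label{lem:christol}
Let $Z$ be closed and $j$ an integer. If $\Ext^j(\G,W)$ is finite over $A$ for every coherent $\G$ supported on $Z$, then $M=\cH^j(\omega_Z\otimes\wh\sC)$ is ind-coherent.
\end{lemma}

\begin{proof}
For such a $\G$, a class in $\Ext^j(\G,W)$ is represented by a map from $\G$ to the sheaf of $j$-cocycles of $\omega_Z\otimes\wh\sC$. This gives an evaluation map $\Ext^j(\G,W)\otimes_A\G\to M$. Its image $M_\G$ is coherent by hypothesis. Letting $\G$ run over the coherent subsheaves of the sheaf of cocycles, we see that the $M_\G$ exhaust $M$.

If $\G$ generates $\G'$, then $M_{\G'}\subseteq M_\G$. The operation $u\mapsto\kappa\circ\Phi_*u$ shows that $\kappa(\Phi_*M_\G)\subseteq M_{\Phi_*\G}$. So for $\G_0$ and $\G$ as in Lemma~\ref{lem:generator}, the sheaf $M_\G$ is a coherent Cartier submodule containing $M_{\G_0}$.
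\end{proof}

It remains to derive the hypothesis of Lemma~\ref{lem:christol} from the hypothesis on $\F$.

\begin{lemma}\label{lem:devissage}
Let $\F$ and $r$ be as in Proposition~\ref{prop:core}. If $N$ is coherent and $\Supp N\subseteq\Supp\cH^{-a}(D\F)$, then $\Ext^j(N,W)$ is finite over $A$ for $j<r-a$.
\end{lemma}

\begin{proof}
Call $K\in D^-_{\rm coh}(X)$ \emph{good} if $\Ext^j(K,W)$ is finite over $A$ for $j<r$. Good complexes are closed under extensions and under $K\mapsto K[1]$. As $W$ is bounded, every $K\in D^{\le-n}_{\rm coh}$ is good for $n\gg0$. So if $K$ is good, then so is $\tau_{\ge-n}K$ for $n\gg0$. We have $R\sHom(\G,\F)=D(\G\otimes^LD\F)$. By (\ref{eq:ext}) and (\ref{eq:dual}), the hypothesis therefore says that $\G\otimes^LD\F$ is good for every coherent $\G$.

We show that $N[a]$ is good by Noetherian induction on $\Supp N$, for all $a$ at once. By d\'evissage \spcite{01YF} we may assume that $N$ is a nonzero ideal of $\O_Z$, where $Z$ is an integral closed subscheme with generic point $z$. Decreasing $a$ only strengthens the claim. So we may assume that $-a$ is the highest degree in which $(D\F)_z$ has cohomology.

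The complex $k(z)\otimes^L(D\F)_z$ is a direct sum of shifts of $k(z)$, and its cohomology in degree $-a$ is nonzero by Nakayama's lemma. Choose a split surjection from it onto $k(z)[a]=N_z[a]$. Apply Lemma~\ref{lem:deligne} to $\G=\O_Z$ and $E=R\sHom(D\F,N[a])$. It extends this surjection to a map
$$\mf b\otimes^LD\F\longrightarrow N[a]$$
for some nonzero ideal $\mf b\subseteq\O_Z$. For $n\gg0$ the map factors through the bounded good complex $K=\tau_{\ge-n}(\mf b\otimes^LD\F)$. By Lemma~\ref{lem:deligne} again, the splitting extends to a map $N'[a]\to K$ for some nonzero $N'\subseteq N$.

The composite $N'\to N$ is an isomorphism at $z$, hence injective. Its cokernel $N''$ has support strictly inside $Z$, so $N''[a]$ is good by induction. Consider the exact sequence
$$\Ext^j(N''[a],W)\longrightarrow\Ext^j(N[a],W)\longrightarrow\Ext^j(N'[a],W).$$
Its second map factors through $\Ext^j(K,W)$. Hence the middle term is finite over $A$ for $j<r$.
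\end{proof}

\subsection{Proof of the comparison theorem}\label{sub:proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By (\ref{eq:dual}), the quotient $\wh C(\F)/C^h(\F)$ is $R\Hom(D\F,\omega\otimes\sQ)$. We must show that it lies in $D^{\ge r}$. Filter $D\F$ by its cohomology sheaves. It then suffices to prove, for each $a$ and $Z=\Supp\cH^{-a}(D\F)$, that
$$\omega_Z\otimes\sQ\in D^{\ge r-a}(X).$$

Suppose not. Let $M=\cH^j(\omega_Z\otimes\sQ)$ be the first nonzero cohomology sheaf, so $j<r-a$. There is an exact sequence of Cartier modules
$$\cH^j(\omega_Z\otimes\wh\sC)\longrightarrow M\longrightarrow\cH^{j+1}(\omega_Z\otimes\sC^h).$$
The left term is ind-coherent by Lemmas~\ref{lem:devissage} and~\ref{lem:christol}, and the right term is ind-coherent by Lemma~\ref{lem:hensind}. So $M$ is ind-coherent, and it contains a nonzero coherent Cartier submodule $N$.

By minimality of $j$, we have $\Ext^j(\G,\omega\otimes\sQ)=\Hom(\G,M)$ for every coherent $\G$ supported on $Z$. Apply this to $N$ and $\Phi_*N$. The inclusion $N\to M$ commutes with $\kappa$, so it is a nonzero element of the kernel of $\Psi$. This contradicts Lemma~\ref{lem:nomaps}.
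\end{proof}

\begin{remark}\label{rmk:test}
Let $\mathcal S$ be a class of coherent sheaves such that every coherent sheaf is a quotient of a finite sum of members of $\mathcal S$. It suffices to check the finiteness hypothesis of Theorem~\ref{thm:main} for $\G\in\mathcal S$. Indeed, any $\G$ has a left resolution by such sums, and the resulting spectral sequence lies in the first quadrant.

One such class is $\{\O(-m):m\ge m_0\}$ for $\O(1)$ ample. If $g:X'\to X$ is an affine morphism of Noetherian schemes, the pullbacks of coherent sheaves form such a class on $X'$. This is because $g^*g_*\G'\to\G'$ is surjective and $g_*\G'$ is the union of its coherent subsheaves.
\end{remark}

\thmmain

\begin{proof}
We first reduce each case to $A=\wh A$. The ring $A$ is excellent, by \cite{Kun76} in case (i). Conditions (i) and (ii) pass to $\wh A$. The completion of $X_{\wh A}$ along $Y_{\wh A}$ is again $\wh X$, and the finiteness hypothesis holds on $X_{\wh A}$ by Remark~\ref{rmk:test}. So the theorem over $\wh A$, together with Lemma~\ref{lem:descent}, gives the $r$-isomorphism over $A$. Finiteness over $A$ then follows by faithful flatness.

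Case (i) now follows from Proposition~\ref{prop:core}.

In case (ii), write the complete local ring $A$ as a quotient of $k[[t]]=k[[t_1,\dots,t_n]]$, and put
$$A_1=A\otimes_{k[[t]]}\bigcup_ek^{1/p^e}[[t]].$$
This is an instance of the $\Gamma$-construction \cite[Section 6]{HH94}. The ring $A_1$ is Noetherian, $F$-finite and local with maximal ideal $IA_1$. It is faithfully flat and integral over $A$, hence Henselian.

Let $K$ be a bounded complex of coherent sheaves on $X$. The modules $M_\ell=\H^j(X,K/\J^\ell K)$ have finite length because $Y$ is proper. So they satisfy the Mittag-Leffler condition, and their limit is $M=\H^j(\wh C(K))$. If $M$ is finite over $A$, then by Chevalley's lemma the kernels of the maps $M\to M_\ell$ define its $I$-adic topology. In that case
$$\H^j(\wh C(K_{A_1}))=\varprojlim(M_\ell\otimes_AA_1)=M\otimes_A\wh A_1.$$
Take $K=\tau_{\le r}R\sHom(\G,\F)$ and use Remark~\ref{rmk:test}. We find that the finiteness hypothesis holds on $X_{A_1}$.

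Henselization commutes with integral base change \spcite{0DYE}. So case (i) shows that the composite
$$\H^*(X^h,\F^h)\otimes_A\wh A_1\longrightarrow\H^*(\wh X,\wh\F)\otimes_A\wh A_1\longrightarrow\H^*(\wh C(\F_{A_1}))$$
is an $r$-isomorphism. The second map is bijective in degrees less than $r$, so the first is an $r$-isomorphism. We conclude by faithful flatness of $A\to\wh A_1$.
\end{proof}

\begin{remark}\label{rmk:recover}
Suppose that $A$ is $F$-finite, $X$ is proper, and $Y$ is cut out by $I$. The theorem on formal functions gives $\Ext^*_{\wh X}(\wh\G,\wh\F)=\Ext^*_X(\G,\F)\otimes\wh A$ \cite[4.5.1]{EGA3}. So Theorem~\ref{thm:main} applies for every $r$, and faithful flatness shows that $\H^*(X,\F)\to\H^*(X^h,\F^h)$ is bijective. The limit argument of \cite[Section 3.6]{Dev25} reduces the theorem of Devadas to Henselizations of finitely generated $\Fp$-algebras. These are $F$-finite, so we recover that theorem in full.
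\end{remark}

\subsection{Schemes over a field}\label{sub:field}

\corfield

\begin{proof}
Theorem~\ref{thm:main}(ii) with $(A,I)=(k,0)$ and Remark~\ref{rmk:test} show that (a) implies (b). Clearly (b) implies (c). To finish, we show that if $\H^j(\wh X,\wh\F)$ is infinite-dimensional, then $\H^j(X^h,\F^h)$ does not surject onto it.

Descend $X$, $Y$, $\F$ and the affine cover to a finitely generated subfield $k_0$. Over $k_0$, formal cohomology is the limit of a sequence of finite-dimensional spaces. Replace these by their stable images and choose compatible bases. This identifies the formal cohomology over any extension $k'$ of $k_0$ with $(k')^{\mathbf N}$, functorially in $k'$.

If $k$ is countable, then $C^h(\F)$ is countable and $k^{\mathbf N}$ is not. If $k$ is uncountable, choose an element of $k^{\mathbf N}$ whose coordinates are algebraically independent over $k_0$. Henselization commutes with filtered colimits \spcite{0A04}, so each Henselian class is defined over a finitely generated extension of $k_0$. The chosen element is therefore not in the image.
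\end{proof}

To verify finiteness we use formal duality, which we recall. For $X$ proper over a field, $D$ now denotes duality with respect to the usual normalized dualizing complex $\omega$.

\begin{lemma}\label{lem:formalduality}
Let $X$ be proper over a field and $E$ a bounded complex of coherent sheaves. There is a long exact sequence
$$\cdots\to\H^{-j}(U,DE)^\vee\to\H^j(X,E)\to\H^j(\wh C(E))\to\H^{-j-1}(U,DE)^\vee\to\cdots.$$
\end{lemma}

\begin{proof}
The long exact sequences of $0\to\J^\ell E\to E\to E/\J^\ell E\to0$ consist of finite-dimensional spaces, so their inverse limit is exact. By Serre duality and Lemma~\ref{lem:deligne}, the space $\varprojlim\H^j(X,\J^\ell E)$ is the dual of $\colim\Ext^{-j}(\J^\ell E,\omega)=\H^{-j}(U,DE)$.
\end{proof}

\begin{corollary}\label{cor:cm}
Let $k$ be a field of characteristic $p>0$, and let $Y\subsetneq X=\P^N_k$ be Cohen--Macaulay of pure dimension $n$. For every $m$, the map $\H^*(X^h,\O^h(m))\to\H^*(\wh X,\wh\O(m))$ is an $n$-isomorphism, and both sides are finite-dimensional in degrees less than $n$.
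\end{corollary}

\begin{proof}
The finiteness of formal cohomology here is classical \cite{HS77}; we recall the reason. Let $\mf a\subset S=k[x_0,\dots,x_N]$ be the ideal of $Y$, and let $j<n$. By Lemma~\ref{lem:formalduality}, it suffices to show that $\H^{N-j-1}(U,\O(\ell))$ is finite-dimensional for all $\ell$. These spaces are the graded pieces of $\H^{N-j}_{\mf a}(S)$.

We have $N-j>N-n$, and the cone over $Y$ is Cohen--Macaulay away from its vertex. So this module is supported at the vertex \cite[III, Proposition 4.1]{PS73}. Its Bass numbers are finite \cite{HS93}, so it is Artinian and its graded pieces are finite-dimensional. Now apply Corollary~\ref{cor:field}.
\end{proof}

\section{Comparison with algebraic cohomology}\label{sec:alg}

We now turn to the first map of (\ref{eq:maps}).
\begin{enumerate}[(I)]
\item An injective resolution reduces comparison for $\F$ to comparison for the residue fields $k(x)$, with a shift given by depth.
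\item For a residue field, Henselian comparison is a statement about the topology of $Y_x^+$.
\item In characteristic $p$, the Artin--Schreier sequence relates that topology to formal cohomology.
\end{enumerate}

\subsection{The exact range}\label{sub:range}

Write $k_x$ for the direct image of the structure sheaf under $\spec k(x)\to X$.

\begin{lemma}\label{lem:depth}
Let $T:D^+(\mathbf{QCoh}(X))\to D(\Z)$ be a triangulated functor taking $D^{\ge0}$ into $D^{\ge0}$. Assume that its cohomology commutes with filtered colimits of complexes concentrated in nonnegative degrees. Put $e(x)=\inf\{j:\H^j(T(k_x))\ne0\}$. For a quasi-coherent sheaf $\F$ and an integer $n$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\depth_x\F+e(x)\ge n$ for all $x\in X$;
\item $T(R\sHom(\G,\F))\in D^{\ge n}$ for all coherent $\G$.
\end{enumerate}
If $\O(1)$ is ample, they are also equivalent to:
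\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $T(\F(m))\in D^{\ge n}$ for all $m\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By truncation, a complex $K$ in nonnegative degrees has $T(K)\in D^{\ge n}$ as soon as $T(K^a)\in D^{\ge n-a}$ for all $a$.

Let $E^\bullet$ be a minimal injective resolution of $\F$ by quasi-coherent sheaves. Each $E^a$ is a direct sum of injective hulls of sheaves $k_x$, and only points with $\depth_x\F\le a$ occur. So $\sHom(\G,E^a)$ is a filtered union of finite iterated extensions of these $k_x$. Hence (a) implies (b).

Assume (b), and fix $x$ with $d=\depth_x\F<\infty$. Take the colimit of $\sHom(\mf b,E^\bullet)$ over the nonzero ideals $\mf b\subseteq\O_{Z_x}$. By Lemma~\ref{lem:deligne}, it is the direct image of the complex of $k(x)$-vector spaces $\Hom(k(x),E_x^\bullet)$. So it has $k_x[-d]$ as a direct summand. By (b), $T$ takes the colimit into $D^{\ge n}$. Thus $d+e(x)\ge n$.

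Finally, (b) implies (c) by taking $\G=\O(-m)$. For the converse, resolve $\G$ on the left by finite sums of sheaves $\O(-m)$ with $m$ large.
\end{proof}

\thmrange

\begin{proof}
Let $u:U\to X$ be the inclusion. The functor $T(K)=R\Gamma(X_\et,u_!u^{-1}K_\et)$ satisfies the assumptions of Lemma~\ref{lem:depth}, and $T(\F)$ is the fiber of the comparison map. So it suffices to show that $e(x)=c(x)+1$.

Let $\ol K$ be an algebraic closure of $k(x)$, and put $\Lambda=\Lambda_x$. Factor the map $\eta:\spec\ol K\to X$ as
$$\spec\ol K\xrightarrow{\ \eta'\ }Z_x^+\xrightarrow{\ \pi\ }X.$$
The quasi-coherent sheaf $\eta_*\O$ is a nonzero direct sum of copies of $k_x$. Its associated \'etale sheaf is the direct image of the constant sheaf $\ol K$, hence a nonzero direct sum of copies of $\eta_*\Lambda$. Therefore $e(x)$ is the first degree in which the fiber of
\begin{equation}\label{eq:top}
R\Gamma(X_\et,\eta_*\Lambda)\longrightarrow R\Gamma(Y_\et,i^{-1}\eta_*\Lambda)
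\end{equation}
has cohomology.

Since $Z_x^+$ is normal and integral, $\eta'_*\Lambda=\Lambda$. Since $\ol K$ is algebraically closed, $\eta'$ has no higher direct images. It follows that $R\Gamma(Z_x^+,\Lambda)=\Lambda$. The map $\pi$ is integral, so $\pi_*$ is exact and commutes with base change \cite[VIII, 5.6]{SGA4}. Thus (\ref{eq:top}) is the map $\Lambda\to R\Gamma(Y_x^+,\Lambda)$. The $j$-th cohomology of its fiber is $\widetilde\H^{j-1}(Y_x^+,\Lambda)$, as required.
\end{proof}

\subsection{From formal GAGA to Henselian GAGA}\label{sub:transfer}

\begin{theorem}[Hochster--Huneke \cite{HH92}]\label{thm:hh}
Let $R$ be an excellent local domain of characteristic $p>0$, and let $R^+$ be its integral closure in an algebraic closure of its fraction field. Every system of parameters of $R$ is a regular sequence on $R^+$.
\end{theorem}

\thmtransfer

\begin{proof}
Let $\wh T(K)$ be the fiber of $C(K)\otimes_A\wh A\to\wh C(K)$. This functor satisfies the assumptions of Lemma~\ref{lem:depth}; let $\wh e$ be the associated function on $X$. By (\ref{eq:ext}) and that lemma, either form of the hypothesis gives
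$$\depth_y\F+\wh e(y)\ge r+1\qquad\text{for all }y\in X.$$

Fix $x$ with $d=\depth_x\F<\infty$. We must show that $c(x)\ge r-d$. Put $\B=\pi_*\O_{Z_x^+}$, where $\pi:Z_x^+\to X$. For $y\in Z_x$, Theorem~\ref{thm:hh} and the depth inequality \spcite{0FCC} give
$$\depth_y\B\ \ge\ \dim\O_{Z_x,y}\ \ge\ \depth_y\F-d.$$
For $y\notin Z_x$ the depth of $\B$ is infinite. So Lemma~\ref{lem:depth} shows that $\wh T(\B)\in D^{\ge r+1-d}$.

The $p$-th power maps define an endomorphism $\varphi$ of the square
$$\begin{tikzcd}
C(\B)\arrow[r]\arrow[d]&C^h(\B)\arrow[d]\\
C(\B)\otimes_A\wh A\arrow[r]&\wh C(\B).
\end{tikzcd}$$
The vertical maps are injective. We claim that $1-\varphi$ is a quasi-isomorphism on each of their cokernels. Since $\B$ is the filtered union of its coherent subalgebras, we may check this for such a subalgebra $\B'$. On the right, apply Lemma~\ref{lem:rigid} to each term $\B'(\spec R_\sigma)\otimes(\wh R_\sigma/R^h_\sigma)$. On the left, the cokernel is zero if $A=\wh A$. If $X$ is proper, its cohomology is $\H^*(X,\B')\otimes(\wh A/A)$, and Lemma~\ref{lem:rigid} applies to the finite $A$-modules $\H^j(X,\B')$. This proves the claim.

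Write $K^\varphi$ for the fiber of $1-\varphi$ on $K$. By the claim, the fiber of $C(\B)^\varphi\to C^h(\B)^\varphi$ is quasi-isomorphic to $\wh T(\B)^\varphi$, which lies in $D^{\ge r+1-d}$. On the other hand, the Artin--Schreier sequence
$$0\longrightarrow\pi_*\Fp\longrightarrow\B_\et\xrightarrow{\ 1-\varphi\ }\B_\et\longrightarrow0$$
and its restriction to $Y_\et$ identify this map with (\ref{eq:top}), that is, with $\Fp\to R\Gamma(Y_x^+,\Fp)$. Hence $c(x)\ge r-d$.
\end{proof}

\corlef

\begin{proof}
If $\delta=\infty$, then $\F$ is supported on $Y$ and $\rho(\F)=\infty$. So assume $\delta<\infty$. We check the hypothesis of Theorem~\ref{thm:transfer} with $I=0$ and $r=\delta-1$.

Let $\G$ be coherent, and put $K=\tau_{\ge-n}(\G\otimes^LD\F)$. For $n$ large, the map $DK\to R\sHom(\G,\F)$ is an isomorphism on cohomology sheaves in degrees at most $\delta$. By Lemma~\ref{lem:formalduality}, it is then enough to show that $\H^{-j}(U,K)=0$ for $j<\delta$.

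Suppose that $x\in U$ lies in the support of $\cH^{-a}(K)$. Then $\cH^{-a'}(D\F)_x\ne0$ for some $a'\le a$. Local duality gives $a'\ge\depth_x\F+\dim Z_x$, so $\cd(U\cap Z_x)\le a-\delta$. By d\'evissage, $\H^b(U,\cH^{-a}(K))=0$ whenever $b-a>-\delta$. The hypercohomology spectral sequence now gives the required vanishing. Thus $\rho(\F)\ge\delta-1$.

If $U$ is affine, the depth inequality \spcite{0FCC} shows that $\delta=\depth_x\F$ for some closed point $x\in U$. This point has $c(x)=-1$, so $\rho(\F)\le\delta-1$.
\end{proof}

\subsection{Failure of the converse}\label{sub:failure}

The converse of Theorem~\ref{thm:transfer} fails already for line bundles on a smooth projective surface. We use the familiar blow-up of the plane at nine points of a cubic.

\begin{example}\label{ex:nine}
Let $k$ be an algebraic closure of $\Fp(t)$. We construct a smooth projective surface $X$ over $k$, a curve $Y\subset X$, and line bundles $L,L'$ such that:
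\begin{enumerate}[(a)]
\item $\H^*(X,\F)\to\H^*(X^h,\F^h)$ is a $1$-isomorphism for every vector bundle $\F$;
\item $\H^0(\wh X,\wh L)$ is infinite-dimensional;
\item $\H^1(X^h,(L')^h)\ne0$, while $\H^1(\wh X,\wh{L'})=0$.
\end{enumerate}

Let $Y\subset\P^2_k$ be an integral nodal cubic, so that $\Pic^0_Y=\mathbf G_m$. The group $k^\times$ has infinite rank. So we can choose smooth points $y_1,\dots,y_9$ such that $\O_Y(1),\O_Y(y_1),\dots,\O_Y(y_9)$ are $\Z$-linearly independent in $\Pic(Y)$. Let $X$ be the blow-up of $\P^2_k$ at these points, and identify $Y$ with its strict transform. Then $\Pic(X)\to\Pic(Y)$ is injective. Hence every curve in $X$ meets $Y$, and the degree zero bundle $N=\O_X(Y)|_Y$ has infinite order.

We claim that $f^{-1}(Y)$ is connected for every finite surjection $f:X'\to X$ from a normal integral surface. Such an $f$ is flat. Suppose that $f^*Y=D_1+D_2$ with $D_1,D_2$ disjoint nonzero effective Cartier divisors. Then $\O(D_l)|_{D_l}$ is the pullback of $N$, so
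$$D_1^2=D_2^2=D_1\cdot D_2=0.$$
Choose $a,b>0$ so that $aD_1-bD_2$ has degree zero against an ample class. By the Hodge index theorem this divisor is numerically trivial. After scaling $a$ and $b$, its class therefore lies in $\Pic^0_{X'}$, which is proper because $X'$ is normal \cite[Theorems 9.6.3 and 9.5.4]{Kle05}.

Restriction to $D_1$, followed by the norm along the finite flat map $D_1\to Y$, gives a homomorphism $(\Pic^0_{X'})_{\rm red}\to\mathbf G_m$. It is trivial, since its source is an abelian variety. But it sends $\O(aD_1-bD_2)$ to $N^{a\deg(D_1/Y)}$, which is nontrivial. This proves the claim.

Passing to the limit over $X'$, we get $c(x)\ge1$ at the generic point of $X$. At the generic point of a curve we have $c(x)\ge0$, because the curve meets $Y$. At closed points $c(x)\ge-1$. A nonzero vector bundle has depth $0$, $1$ and $2$ at these three kinds of points. So $\rho(\F)\ge1$, and Theorem~\ref{thm:range} gives (a).

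Let $L$ be ample. The curve $Y$ has arithmetic genus one, and each $L|_Y\otimes N^{-n}$ has positive degree. So these bundles have $\H^1=0$ and $\H^0\ne0$. It follows that the spaces $\H^0(X,L/L(-nY))$ form a surjective system of unbounded dimension, which gives (b). It also follows that the completion of $L(-nY)$ has vanishing $\H^1$ for all $n$. Finally, consider the exact sequence
$$\H^0(X^h,L^h)\longrightarrow\H^0(X,L/L(-nY))\longrightarrow\H^1(X^h,L(-nY)^h).$$
Its first term is finite-dimensional by (a). So (c) holds for $L'=L(-nY)$ with $n$ large.
\end{example}

\section*{Appendix: Descent from the completion}
\addcontentsline{toc}{section}{Appendix: Descent from the completion}
\stepcounter{section}
\renewcommand{\thesection}{A}

The following lemma was used to pass from $\wh A$ to $A$ in Theorem~\ref{thm:main}. Let $X$ be a separated $A$-scheme of finite type, $Y\subseteq X$ closed, and $\F$ coherent. Fix $j$. For an $A$-algebra $B$, let $M(B)$ be the $j$-th cohomology of the \v{C}ech complex $C^h(\F_B)$ formed from the modules
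$$\F(\spec R_\sigma)\otimes_{R_\sigma}(R_\sigma\otimes_AB)^h,$$
with Henselization taken along $\J$. Then $M(B)$ is a $B$-module, functorial in $B$. The functor $M$ commutes with filtered colimits \spcite{0A04}.

\begin{lemma}\label{lem:descent}
Let $(A,I)$ be a Henselian pair with $A$ excellent. The map $M(A)\otimes_A\wh A\to M(\wh A)$ is injective. It is bijective if $M(\wh A)$ is finite over $\wh A$.
\end{lemma}

\begin{proof}
The map $A\to\wh A$ is regular \spcite{0AH2}. By Popescu's theorem \spcite{07GC}, it is a filtered colimit of smooth $A$-algebras. We also use that a map from a smooth algebra to $R/J$ lifts to $R$ when $(R,J)$ is a Henselian pair; this follows from \spcite{07M7}. In particular, for $B$ smooth, each map $v:B\to\wh A$ is congruent modulo $I^n$ to an $A$-algebra map $s_n:B\to A$.

Suppose that $\sum b_km_k=0$ in $M(\wh A)$, where $m_1,\dots,m_\ell\in M(A)$ and $b_k\in\wh A$. This relation is the image, under some $v:B\to\wh A$ with $B$ smooth, of a relation $\sum b'_km_k=0$ in $M(B)$. Applying $s_n$ gives a relation in $M(A)$ whose coefficients are congruent to the $b_k$ modulo $I^n$. So $(b_k)$ lies in the closure in $\wh A^\ell$ of the module $E\subseteq A^\ell$ of relations among the $m_k$. That closure is $E\otimes\wh A$. Hence $\sum m_k\otimes b_k=0$, which proves injectivity.

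For surjectivity, it suffices by Nakayama's lemma to show that $M(A)$ surjects onto $M(\wh A)/IM(\wh A)$. Let $a_1,\dots,a_t$ generate $I$, and put $P=\wh A[[z_1,\dots,z_t]]$. We claim that
\begin{equation}\label{eq:taylor}
M(P)=M(\wh A)+(z_1,\dots,z_t)M(P).
\end{equation}
Let $P'=P/z_tP$. The sequence $0\to P\xrightarrow{z_t}P\to P'\to0$ splits over $A$. Henselization is flat and commutes with quotients, so we get an exact sequence
$$0\longrightarrow C^h(\F_P)\xrightarrow{\ z_t\ }C^h(\F_P)\longrightarrow C^h(\F_{P'})\longrightarrow0.$$
Thus $M(P)\to M(P')$ has kernel $z_tM(P)$. It is split by the inclusion $P'\subset P$. Induction on $t$ gives (\ref{eq:taylor}).

Any element of $M(\wh A)$ has the form $M(v)(\alpha)$, where $B$ is smooth, $\alpha\in M(B)$ and $v:B\to\wh A$. Let $\epsilon_0,\epsilon_a:P\to\wh A$ be evaluation at $z=0$ and at $z=a$. The map
$$(\epsilon_0,\epsilon_a):P\longrightarrow\wh A\times_{A/I}\wh A$$
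is surjective. Its kernel lies in $(z_1,\dots,z_t)$, so $P$ is Henselian along that kernel. Hence $(s_1,v)$ lifts to a map $w:B\to P$. Applying (\ref{eq:taylor}) to $M(w)(\alpha)$, we obtain
$$M(v)(\alpha)-M(s_1)(\alpha)=\bigl(M(\epsilon_a)-M(\epsilon_0)\bigr)M(w)(\alpha)\in IM(\wh A).$$
Since $M(s_1)(\alpha)$ comes from $M(A)$, the proof is complete.
\end{proof}

\end{document}
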